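# Compactness for $\mathcal H$-holomorphic Curves without Bounds on the Harmonic Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a compactness theorem for $\mathcal H$-holomorphic curves in symplectizations assuming only bounds on the energy and the topology. This removes both restrictions on the harmonic $1$-forms from the theorem of Doicu and Fuchs. The limit consists of curves whose harmonic forms may have poles, of planes, and of a measure preserved by the linearized Reeb flow, and these account for all of the $d\alpha$-energy. We determine exactly when the harmonic forms converge on every component of the limit domain. The measure vanishes for Anosov flows, while on an irrational ellipsoid it can carry all of the $d\alpha$-energy.

## 1 Introduction

Let $(M,\alpha)$ be a closed contact manifold of dimension at least three, with contact structure $\xi$, Reeb field $X$ and Reeb flow $\phi_\tau$. Let $\pi:TM\to\xi$ be the projection along $X$. Fix a $d\alpha$-compatible complex structure $J$ on $\xi$, and use the metric $dr^2+\alpha^2+d\alpha(\pi\cdot,J\pi\cdot)$ on $\mathbb R\times M$. Put
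$$N_T=\operatorname{Fix}(\phi_T),\qquad \mathcal P_\alpha=\{T\in\mathbb R\mid N_T\neq\emptyset\},$$
so that $0\in\mathcal P_\alpha$ and $N_0=M$. We assume that $\alpha$ is *Morse–Bott*: $\mathcal P_\alpha$ is discrete, and each $N_T$ is a submanifold with tangent spaces $\ker(d\phi_T-\mathrm{id})$. Non-degenerate contact forms have this property.

Let $(S,j)$ be a closed Riemann surface, $\mathcal P\subset S$ a finite set of punctures, and $\gamma$ a harmonic $1$-form on $S$. Write $*\beta=-\beta\circ j$ for $1$-forms. An *$\mathcal H$-holomorphic curve* with perturbation $\gamma$ is a map $u=(a,f):S\setminus\mathcal P\to\mathbb R\times M$ of finite energy with
$$\pi\,df\circ j=J\,\pi\,df,\qquad f^*\alpha=*(da+\gamma).\tag{1.1}$$
The energy is $E=E_\alpha+E_{d\alpha}$, where
$$E_\alpha(u)=\sup_\varphi\int\varphi'(a)\,da\wedge *da,\qquad E_{d\alpha}(u)=\int f^*d\alpha,$$
and $\varphi$ runs over the smooth non-decreasing functions $\mathbb R\to[0,1]$. The equation was proposed by Hofer [H2]. It underlies the approach of Abbas, Cieliebak and Hofer [ACH] to the Weinstein conjecture, which calls for a compactness theorem.

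We consider sequences $u_n=(a_n,f_n):S_n\setminus\mathcal P_n\to\mathbb R\times M$ with perturbations $\gamma_n$ such that:

**A1** The $S_n$ are connected, and their genus and number of punctures do not depend on $n$.

**A2** $E(u_n)\le E_0$ for all $n$.

The theorem of Doicu and Fuchs [DF1, Theorem 2], for non-degenerate forms in dimension three, has two more hypotheses. The $L^2$-norms of the $\gamma_n$ must be bounded. For the necks to converge, the *conformal periods and co-periods* of the pinched loops $c$ must be bounded as well. These are the products of $\int_c\gamma_n$ and $\int_c\gamma_n\circ j$ with the conformal modulus of $c$. Doicu and Fuchs note that applications call for removing the first hypothesis, and they show in [DF2] that their description of the necks fails without the second.

Earlier, von Bergmann [B1] stated a compactness theorem under a bound on the periods of $f_n^*\alpha$, with limits whose necks have finite length. One of his lemmas is disputed in [DF1], and we do not use his theorem. He also constructed a non-compact family of tori in the round sphere. Solutions of (1.1) in which $\gamma$ has residues are studied by Oh and Wang [OW] and by Oh and Savelyev [OS]. Their spiralling along Reeb trajectories is identified there as an obstacle to compactification.

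We make no assumption on $\gamma_n$. The domain splits into a *slow* part, where $\gamma_n$ stays bounded, and a *fast* part, where it blows up. On the fast part we rescale so that $\gamma_n$ has unit length, and the limits are planes. Some energy may be spread too thinly to be seen in any plane. It is recorded by a measure on the unit sphere bundle $\mathbb S$ of $\xi$. We call a finite measure $\nu$ on $\mathbb S$ *neutral* if
$$\int q(d\phi_\tau\eta)\,d\nu(\eta)=\int q(\eta)\,d\nu(\eta)\tag{1.2}$$
for all $\tau\in\mathbb R$ and all continuous $q:\xi\to\mathbb R$ that are positively homogeneous of degree two. The main result is the following.

**Theorem 1.** *Every sequence of $\mathcal H$-holomorphic curves satisfying A1 and A2 has a subsequence that converges in the sense of Definition 7. The limit consists of finitely many $\mathcal H$-holomorphic curves with poles $u^v$, at most countably many drifting planes $\hat u^l$, and a neutral measure $\nu$. Along the subsequence,*
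$$\lim_{n\to\infty}E_{d\alpha}(u_n)=\sum_vE_{d\alpha}(u^v)+\sum_lE_{d\alpha}(\hat u^l)+\nu(\mathbb S).\tag{1.3}$$

The fast part is absent exactly under the following condition. An annulus biholomorphic to $(0,m)\times S^1$, where $S^1=\mathbb R/\mathbb Z$, has modulus $m$.

**A3** For every $m>0$, the periods and co-periods of $\gamma_n$ over the core curves of all embedded annuli in $S_n$ of modulus at least $m$ are uniformly bounded.

On a neck of modulus $\ell$, the hypothesis of [DF1] makes the period $O(\ell^{-1})$, and an $L^2$-bound makes it $O(\ell^{-1/2})$. Condition A3 asks only for $O(1)$.

**Theorem 2.** *Consider a sequence converging as in Theorem 1.*

1. *All components are slow if and only if A3 holds. In this case all tubes are slow, there are no planes, $\nu=0$, and the limit forms have at most simple poles.*
2. *If the $L^2$-norms of the $\gamma_n$ are bounded, then A3 holds and the limit forms have no poles.*
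3. *Suppose that the $L^2$-norms are bounded, or that A3 holds and $\dim M=3$. Then on every tube $u_n$ is exponentially close to a map*
$$(s,t)\mapsto\big(b_n+(T-Q_n)s,\ x_n(Tt-P_ns)\big).$$
*Here $x_n$ is a Reeb trajectory, $T\in\mathcal P_\alpha$, and $P_n$, $Q_n$ are the integrals of $\gamma_n$, $*\gamma_n$ around the tube.*

Parts 2 and 3 extend the theorem of [DF1] to arbitrary conformal periods and co-periods. A dynamical hypothesis rules out the measure, with no condition on $\gamma_n$.

**Theorem 3.** *Suppose that the only neutral measure is zero, as is the case if the Reeb flow is Anosov. Then in Theorem 1 we have $\nu=0$, and there are only finitely many planes.*

In general the measure cannot be dispensed with, even for non-degenerate forms.

**Theorem 4.** *On an irrational ellipsoid there are three sequences of once-punctured $\mathcal H$-holomorphic tori satisfying A1 and A2, all asymptotic to the same simple orbit of period $T_1$, with the following properties.*

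1. *The $L^2$-norms equal $1$, the conformal periods are unbounded, and the image of a neck converges to an invariant two-torus.*
2. *A3 holds, the $L^2$-norms are unbounded, and the limit form has poles.*
3. *The domain is fixed and $E_{d\alpha}(u_n)=T_1$. In every limit all curves and planes have zero $d\alpha$-energy, and $\nu(\mathbb S)=T_1$.*

Two questions remain open here. We do not know whether infinitely many planes can occur. In dimension at least five, on a slow tube with $T=0$ and $P_n\not\to0$, we prove that $f_n$ solves the Reeb equation up to an exponentially small error, but not that it follows a single trajectory.

### 1.1 Outline of the paper

Section 2 describes the limit objects and defines convergence. Theorem 1 is proved in Section 3. We mark the zeros of $\gamma_n$ and prove a Harnack inequality for $|\gamma_n|$. The resulting limits of the forms are the twisted differentials of [BCGGM]. The bubbling analysis of [BEHWZ] then gives $|du_n|\le C(1+|\gamma_n|)$; an estimate of this shape also appears in [B2]. The planes are extracted by concentration-compactness [L]. Section 4 contains the proofs of Theorems 2, 3 and 4.

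Appendix A treats long cylinders of small area. The proofs in [B1] and [DF2] undo the drift by the Reeb flow and adapt [HWZ], which requires bounded conformal periods. We instead use an isoperimetric inequality that is insensitive to the drift. Appendix B shows that the limit measure is neutral. Invariant sets and measures in $M$ have been obtained from pseudoholomorphic curves of unbounded area in [FH], [P] and [CGP]. Our measure is a limit of the $d\alpha$-energy rather than of the area, and it concerns the linearized flow.

## 2 Definitions and main results

The letter $C$ denotes constants independent of $n$. We pass to subsequences without changing notation.

### 2.1 Deligne–Mumford convergence

Let $Z_n\supset\mathcal P_n$ be finite sets of constant cardinality such that $(S_n,Z_n)$ is stable. The Deligne–Mumford space is compact, and plumbing provides local charts for it [ACG, Chapter XI]. Hence a subsequence has the following description, which we call a *degeneration*.

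**B1** There are finitely many closed connected Riemann surfaces $(\Sigma^v,j^v)$, the *components*, each with finitely many special points. The complement $\dot\Sigma^v$ of these points is the union of a compact *core* and of one end $[0,\infty)\times S^1$ for each special point, with holomorphic coordinate $z=s+it$. Some of the ends are grouped in pairs.

**B2** There are complex structures $j^v_n\to j^v$ in $C^\infty$ that agree with $j^v$ on the ends. The surface $S_n\setminus Z_n$ is obtained from the $(\dot\Sigma^v,j_n^v)$ by truncating the two ends of each pair at some $s=\ell_n\to\infty$ and identifying them by a map $z\mapsto\ell_n+i\vartheta_n-z$.

The resulting cylinders $[0,\ell_n]\times S^1$ are the *necks*. The unpaired ends are the *cusps*, and for them $\ell_n=\infty$. Both are called *tubes*. On a tube we put $d=d(s)=\min(s,\ell_n-s)$. Every compact subset of $\dot\Sigma^v$ is a subset of $S_n$ for large $n$.

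Fix conformal metrics $g_n$ on $S_n\setminus Z_n$ that converge on the cores and equal $ds^2+dt^2$ on the tubes. Norms refer to $g_n$ unless stated otherwise. Every point is the centre of a *standard disc*. This is an injective holomorphic map from the unit disc into $S_n\setminus Z_n$ that pulls $g_n$ back to $e^{2\psi}|dz|^2$, with uniform bounds on $\psi$ and its derivatives (compare [DF1, Appendix C]).

We allow two modifications, neither of which changes $g_n$. A core may be enlarged by a fixed length. A tube may be *cut* at positions $s_n$ with $d(s_n)\to\infty$, by declaring $[s_n-1,s_n+1]\times S^1$ to be the core of a new component $\mathbb R\times S^1$.

### 2.2 $\mathcal H$-holomorphic curves with poles

A form $\gamma$ is harmonic if and only if $\omega=\gamma+i*\gamma$ is holomorphic. A *solution* on a Riemann surface is a pair $(u,\omega)$ satisfying (1.1). Locally $\gamma=d\Gamma$, and $(a+\Gamma,f)$ is pseudoholomorphic. Hence bounds on $du$ and $\gamma$ give interior bounds on all their derivatives, and $C^\infty_{\rm loc}$-compactness modulo translations of $a$. Neither energy increases in the limit. We refer to this as *elliptic compactness*.

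Where $\omega\ne0$ there are *flat coordinates* $\zeta=s+it$ with $\omega=d\zeta$, unique up to translation. In these coordinates, with $\eta=\pi f_s$, equation (1.1) gives
$$f_s=\eta-a_tX,\qquad f_t=J\eta+(1+a_s)X,\qquad f^*d\alpha=|\eta|^2ds\wedge dt=\Delta a\,ds\wedge dt.\tag{2.1}$$
For a function $\chi$ supported in $\{\omega\ne0\}$, let $\nu[u,\chi]$ be the push-forward of the measure $\chi^2f^*d\alpha$ under the map $\eta/|\eta|$ to $\mathbb S$.

**Definition 5.** An *$\mathcal H$-holomorphic curve with poles* is a finite energy solution on a closed Riemann surface with finitely many points removed, such that $\omega$ is meromorphic at these points. A *drifting plane* is a finite energy solution on $\mathbb C$ with $\omega=d\zeta$ and bounded gradient. A *Reeb plane* is a drifting plane of the form $(b,x(t))$, with $b$ constant and $x$ a Reeb trajectory.

**Lemma 6.** *A drifting plane with zero $d\alpha$-energy is a Reeb plane.*

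*Proof.* By (2.1), $\eta=0$ and $a$ is harmonic. Its gradient is bounded, so it is affine. A non-constant affine function has infinite $\alpha$-energy. Thus $a$ is constant, $f_s=0$ and $f_t=X$. ∎

### 2.3 Notion of convergence

A sequence $z_n\in S_n\setminus Z_n$ is *fast* if $|\gamma_n(z_n)|\to\infty$. In our degenerations, the flat coordinate centred at such a $z_n$ is defined on a disc whose radius tends to infinity (Lemma 11). A $C^\infty_{\rm loc}(\mathbb C)$-limit of $(a_n-a_n(z_n),f_n)$ in this coordinate is a *rescaled limit* at $z_n$. Two sequences *diverge* from each other if their distance in the metric
$$\hat g_n=(1+|\gamma_n|^2)\,g_n$$
tends to infinity.

**Definition 7.** The sequence $u_n$ *converges* to $(\{u^v\},\{\hat u^l\},\nu)$ if there is a degeneration with $|du_n|\le C(1+|\gamma_n|)$ on $S_n\setminus Z_n$ for which the following hold.

**C1** Every component is either *slow* or *fast*. On a slow component, $\omega_n$ converges in $C^\infty_{\rm loc}(\dot\Sigma^v)$ to a form $\omega^v$. On a fast component, $\omega_n/\lambda_n$ converges to a nowhere vanishing form for some $\lambda_n\to\infty$. In both cases the limit is meromorphic on $\Sigma^v$.

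Every tube is either *slow*, meaning that $|\gamma_n|\le C$ on it, or *fast*, meaning that every sequence of its points with $d\to\infty$ is fast. All cusps are slow.

**C2** On every slow component, after translating $a_n$, the maps $u_n$ converge in $C^\infty_{\rm loc}(\dot\Sigma^v)$ to $u^v$. The pair $(u^v,\omega^v)$ is an $\mathcal H$-holomorphic curve with poles.

**C3** On a slow tube put $P_n=\int_{\{s\}\times S^1}\gamma_n$ and $Q_n=\int_{\{s\}\times S^1}*\gamma_n$. There are $T\in\mathcal P_\alpha$, $\delta>0$ and $b_n\in\mathbb R$ such that
$$\pi\,df_n,\qquad f_n^*\alpha-T\,dt+P_n\,ds,\qquad a_n-b_n-(T-Q_n)s,\qquad\gamma_n-Q_n\,ds-P_n\,dt\tag{2.2}$$
and all their derivatives are $O(e^{-\delta d})$ on $\{d\ge1\}$, uniformly in $n$. If $T\neq0$, or $P_n\to0$, or $\dim M=3$, then there are Reeb trajectories $x_n$ in $N_T$ with
$$\operatorname{dist}\big(f_n(s,t),\,x_n(Tt-P_ns)\big)\le Ce^{-\delta d(s)}.\tag{2.3}$$

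**C4** There are at most countably many pairwise diverging fast sequences $z_n^l$ whose rescaled limits $\hat u^l$ are drifting planes of positive $d\alpha$-energy. Along any subsequence, a fast sequence that diverges from every $z_n^l$ has a further subsequence whose rescaled limit is a Reeb plane.

**C5** There are compactly supported functions $\chi_n:S_n\setminus Z_n\to[0,1]$ such that every sequence $z_n\in\operatorname{supp}\chi_n$ is fast and diverges from every $z^l_n$. The measures $\nu[u_n,\chi_n]$ converge weakly to the neutral measure $\nu$, and
$$\int(1-\chi_n^2)f_n^*d\alpha\ \longrightarrow\ \sum_vE_{d\alpha}(u^v)+\sum_lE_{d\alpha}(\hat u^l).$$

Since $\mathbb S$ is compact, C5 implies (1.3).

**Remark 8.** Conditions C2–C4 describe the curves near every point. Indeed, by C1, any sequence of points has a subsequence that stays in a compact subset of a slow component, stays in a slow tube, or is fast.

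Letting $n\to\infty$ in C3 gives the asymptotics of the $u^v$ at both ends of a slow tube. If the $L^2$-norms are bounded, the $u^v$ are ordinary $\mathcal H$-holomorphic curves, possibly constant. If $P_n\ell_n$ and $Q_n\ell_n$ are bounded too, then after rescaling $s$ the model maps on the necks subconverge to the finite Reeb segments ($T=0$) and twisted cylinders ($T\ne0$) of [DF1].

## 3 Proof of the Compactness Theorem

We may assume that either all $\gamma_n$ vanish or none does. In the first case all components and tubes are slow, and the steps concerning $\log|\gamma_n|$ and fast sequences are to be skipped. In the second case the number of zeros of $\gamma_n$ is bounded in terms of the genus, and we require $Z_n$ to contain them.

### 3.1 The harmonic forms

**Lemma 9.** *In any degeneration, $h_n=\log|\gamma_n|$ satisfies $|dh_n|\le C$. Along a subsequence, on each tube*
$$h_n=2\pi ks+c_n+O(1)$$
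*with $k\in\mathbb Z$ and $c_n\in\mathbb R$. On cusps, $k<0$.*

*Proof.* We drop the index $n$. In a standard disc, $h+\psi=\log|\omega/dz|$ is harmonic. So $\Delta h$ is, up to sign, the curvature of $g_n$. This is bounded and vanishes on the tubes, whence $\int|\Delta h|\le C$.

In a cusp, $\omega/dz$ is a power series in $e^{-2\pi z}$ without constant term. Hence $h\to-\infty$ there, and $\mu=\sup|dh|$ is finite. If $\varphi:\mathbb R\to[0,1]$ is Lipschitz, non-decreasing and zero near $-\infty$, then $\varphi(h)$ has compact support and
$$\int\varphi'(h)|dh|^2=-\int\varphi(h)\Delta h\le C.$$
On a standard disc $D$, the values of $h$ lie in an interval of length $C\mu$. Taking $\varphi$ linear from $0$ to $1$ on this interval gives $\int_D|dh|^2\le C\mu$. The mean value inequality for the gradient of $h+\psi$ now gives $|dh|^2\le C(1+\mu)$ at the centre of $D$. The centre is arbitrary, so $\mu^2\le C(1+\mu)$ and $\mu\le C$.

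On a tube write $\omega=F\,dz$. The holomorphic function $F'/F$ is bounded by $\mu$. Its mean over each circle is $2\pi k$, where $k$ is the winding number of $F$. Thus $k$ is bounded, and the Laurent expansion gives $F'/F=2\pi k+O(e^{-2\pi d})$. Integration proves the second claim. ∎

Let $\lambda_n$ be the value of $|\gamma_n|$ at a fixed point of $\dot\Sigma^v$. By Lemma 9, a subsequence of $\omega_n/\lambda_n$ converges on $\dot\Sigma^v$ to a nowhere vanishing holomorphic form. The limit grows at most exponentially in the ends, so it is meromorphic on $\Sigma^v$. We may assume that $\lambda_n$ converges in $[0,\infty]$. The component is then slow or fast according as this limit is finite or infinite.

### 3.2 The thick part

We use the following theorem of Hofer [H1] (see also [BEHWZ, Section 5]). The $d\alpha$-energy of a non-constant finite energy pseudoholomorphic plane in $\mathbb R\times M$ is the period of a closed Reeb orbit. In particular it is at least $T_0=\inf(\mathcal P_\alpha\cap(0,\infty))>0$.

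**Proposition 10.** *There are a subsequence, sets $Z_n$ and a degeneration such that $|du_n|\le C(1+|\gamma_n|)$ on $S_n\setminus Z_n$.*

*Proof.* Call a component *essential* if $du_n$ and $\gamma_n$ are uniformly bounded on each compact subset of $\dot\Sigma^v$, and $\liminf\int_Kf_n^*d\alpha>T_0/2$ for some compact $K\subset\dot\Sigma^v$. There are at most $2E_0/T_0$ essential components. Among all subsequences and all choices of $Z_n$, take a Deligne–Mumford convergent one with the largest number of essential components.

Suppose that $|du_n(z_n)|/(1+|\gamma_n(z_n)|)\to\infty$ along a subsequence. Shrink a standard disc centred at $z_n$ by the factor $1+|\gamma_n(z_n)|$. This gives injective holomorphic maps $\iota_n$ from the unit disc to $S_n\setminus Z_n$ with $|d(u_n\circ\iota_n)(0)|\to\infty$. By Lemma 9, the forms $\iota_n^*\gamma_n$ are uniformly bounded.

Hofer's topological lemma [H1] provides $z_n'\to0$ and $r_n\to0$ such that the maps $z\mapsto u_n(\iota_n(z_n'+r_nz))$ have gradient of norm $1$ at the origin, and of norm at most $2$ on discs exhausting $\mathbb C$. The rescaled harmonic forms tend to zero. By elliptic compactness, a subsequence converges after translation to a non-constant finite energy pseudoholomorphic plane. Its $d\alpha$-energy is at least $T_0$.

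Add the points $\iota_n(z_n')$ and $\iota_n(z_n'+r_n)$ to $Z_n$, and pass to a Deligne–Mumford convergent subsequence. As in [BEHWZ, Sections 4 and 10], the old components persist, and a new sphere appears, with coordinate $z$ and special points $0,1,\infty$. The new sphere is essential.

The added points do not accumulate in $\dot\Sigma^v$ for any old essential component, because $|du_n|\to\infty$ at the first of them. So the old essential components remain essential. This contradicts maximality. ∎

Fix such a degeneration. Condition C2 follows from elliptic compactness. The same applies to the slow components introduced in the next step.

### 3.3 The thin part

Consider a tube, with $k$ and $c_n$ as in Lemma 9. If $k=0$, then along a subsequence the tube is slow or fast according as $c_n$ is bounded above or tends to $+\infty$.

If $k\ne0$, then $h_n=2\pi k(s-s_n)+O(1)$ for some $s_n\in\mathbb R$. If $s_n$ lies in the tube and $d(s_n)\to\infty$, we cut at $s_n$. This produces a slow component, one slow tube and one fast tube. Otherwise we may assume that $s_n\le C$ or $s_n\geq\ell_n-C$, and the tube is already slow or fast. Since $k<0$ on cusps, all cusps end up slow. This proves C1.

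By Proposition 10 there is $C_0$ with $|du_n|,|\gamma_n|\le C_0$ on all slow tubes. Let $\hbar$ be the constant that Proposition 13 associates with $C_0$. In each slow tube, mark positions at which the function $s\mapsto\int_{[0,s]\times S^1}f_n^*d\alpha$ takes the values $\hbar,2\hbar,\dots$. There are at most $E_0/\hbar$ of them.

We may assume that their distances from each other and from the boundary either converge or tend to infinity. The marks then form clusters of bounded diameter. Absorb each cluster into a core, by enlarging an existing core or by cutting and then enlarging the new one. All new components and tubes are slow, and each slow tube now has $d\alpha$-energy at most $\hbar$.

Proposition 13 gives C3. The number $T$ ranges over a finite set, so it is constant along a subsequence.

### 3.4 The fast part

**Lemma 11.** *If $z_n$ is fast, the flat coordinate centred at $z_n$ identifies a disc of radius $R_n\to\infty$ with a subset of $S_n\setminus Z_n$. On this disc $\hat g_n=(1+o(1))|d\zeta|^2$. A subsequence has a rescaled limit. This limit is a drifting plane whose gradient and energy have bounds independent of the sequence $z_n$.*

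*Proof.* By Lemma 9, in a standard disc centred at $z_n$ we have $\omega_n=\lambda_ne^{G_n}dz$ with $|\lambda_n|\to\infty$, $G_n(0)=0$ and $|G_n'|\le C$. The primitive of $e^{G_n}$ vanishing at $0$ is injective on a disc of fixed radius, and its image contains a disc of fixed radius. This proves the first assertion.

On the standard disc $|\gamma_n|\to\infty$ uniformly, and $|d\zeta|^2=|\gamma_n|^2g_n$. This proves the second assertion. By Proposition 10, $du_n$ is bounded with respect to $\hat g_n$, so elliptic compactness gives the rest. ∎

**The planes.** Suppose that $z_n^1,\dots,z_n^i$ have been chosen along a subsequence, where $i\geq0$. Let $m_i$ be the supremum of $\limsup|\eta_n(z_n)|$ over all further subsequences and all fast sequences $z_n$ that diverge from $z_n^1,\dots,z_n^i$. We put $m_i=0$ if there are no such sequences.

If $m_i=0$, we stop. Otherwise we choose such a sequence $z_n^{i+1}$ with a rescaled limit $\hat u^{i+1}$ for which $|\eta(0)|\ge m_i/2$. The second derivatives of this plane are uniformly bounded. Hence $|\eta|\ge m_i/4$ on a disc of radius $cm_i$, and $E_{d\alpha}(\hat u^{i+1})\ge c'm_i^4$, with uniform $c,c'>0$.

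Since the sequences diverge from each other, $\sum_lE_{d\alpha}(\hat u^l)\le E_0$. So if the process does not stop, then $m_i\to0$, and we pass to a diagonal subsequence.

Now let $z_n$ be fast and diverge from all $z^l_n$. The same is true of the points with any fixed flat coordinate centred at $z_n$. Hence every rescaled limit at $z_n$ has $\eta\equiv0$, and is a Reeb plane by Lemma 6. This proves C4.

**The measure.** Let $W_n^i$ be the union of the slow tubes, the cores of the slow components, and the points $z_n^l$ with $l\le i$. Let $\rho_n^i$ be the $\hat g_n$-distance from $W^i_n$, which is $\infty$ if $W^i_n$ is empty.

Fix $i$ and $L$. For large $n$, the set $\{\rho_n^i\le L\}$ consists of the slow tubes, of subsets of fixed compact sets in the slow components, and of disjoint discs of flat radius $L+o(1)$ about the $z_n^l$. As $L\to\infty$, these sets exhaust the slow components and the planes. By C3, the part $\{d\ge D\}$ of a slow tube has $d\alpha$-energy at most $Ce^{-2\delta D}$. Therefore
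$$\lim_{L\to\infty}\limsup_{n\to\infty}\Big|\int_{\{\rho_n^i\le L\}}f_n^*d\alpha-\sum_vE_{d\alpha}(u^v)-\sum_{l\le i}E_{d\alpha}(\hat u^l)\Big|=0.$$
Consequently we can choose $i_n,L_n\to\infty$ so slowly that the $d\alpha$-energies of both $\{\rho_n^{i_n}\le L_n\}$ and $\{\rho_n^{i_n}\le 2L_n\}$ converge to $\sum_vE_{d\alpha}(u^v)+\sum_lE_{d\alpha}(\hat u^l)$. Put
$$\chi_n=\min\big(1,\max(0,\rho_n^{i_n}/L_n-1)\big).$$
These functions have compact support because the cusps are slow, and they satisfy the energy formula in C5.

A sequence $z_n\in\operatorname{supp}\chi_n$ avoids the slow tubes and leaves every compact subset of every slow component. So it is fast. It also diverges from all $z_n^l$. By C4 and Lemma 11, with norms taken in the flat metric,
$$\sup_{\operatorname{supp}\chi_n}\big(|\eta_n|+|da_n|+|d\chi_n|\big)\to0.$$
The measures $\nu[u_n,\chi_n]$ have mass at most $E_0$, so a subsequence converges weakly. By Proposition 14 the limit is neutral. This proves C5 and completes the proof of Theorem 1. ∎

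## 4 Discussion on periods

### 4.1 Proof of Theorem 2

We use the length–area inequality. For any measurable conformal metric on $(0,m)\times S^1$, the integral over $s$ of the squared length of $\{s\}\times S^1$ is at most the area. Also, by the maximum principle on the tubes, $\lambda_n=\sup|\gamma_n|$ is attained on a core.

Suppose that all components are slow. Then $\lambda_n\le C$. Hence all tubes are slow, there are no fast sequences, and the limit forms have at most simple poles.

To prove A3, let $U_n$ be $S_n\setminus Z_n$ with the parts $\{d>D\}$ of the tubes removed. Its area is at most $C(1+D)$. An annulus of modulus at least $m$ therefore contains a core curve $c$ that avoids $Z_n$ and satisfies
$$\operatorname{length}(c\cap U_n)^2\le C(1+D)/m.$$
Fix $D=D(m)$ so large that the right side is less than $D^2$. If $c\subset U_n$, then $|\int_c\omega_n|\le CD$. Otherwise $c$ meets $\{d>D\}$ in some tube and cannot reach the boundary of that tube. Being simple, $c$ is then homologous to zero or to $\pm\{s\}\times S^1$, so $|\int_c\omega_n|\le C$. Thus A3 holds.

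Conversely, suppose that some component is fast, so that $\lambda_n\to\infty$. Along a subsequence, $\lambda_n$ is attained on the core of a fixed component $\Sigma^v$. There $\omega_n/\lambda_n$ converges to a non-zero form. This form is bounded in the ends, so it has at most simple poles.

The limit form has a non-zero period over some simple closed curve in $\dot\Sigma^v$. Otherwise it would have no residues, and would be an exact holomorphic form on $\Sigma^v$, hence zero. A collar of this curve has modulus bounded below in $S_n$, while the periods of $\omega_n$ over the curve tend to infinity. So A3 fails. This proves part 1.

The length–area inequality gives $|\int_c\omega_n|^2\le\|\gamma_n\|_{L^2}^2/m$ for the core curve of an annulus of modulus $m$. So an $L^2$-bound implies A3, and it implies $P_n,Q_n\to0$ on every neck. On cusps, $P_n=Q_n=0$. The limit forms are square integrable, so they have no poles. This proves part 2, and part 3 follows from C3. ∎

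### 4.2 Proof of Theorem 3

If the flow is Anosov, then $\xi$ is the sum of the stable and unstable bundles. For large $\tau$ we therefore have
$$|d\phi_\tau\eta|^2+|d\phi_{-\tau}\eta|^2\ge3|\eta|^2\qquad(\eta\in\xi).$$
Taking $q=|\cdot|^2$ in (1.2) gives $2\nu(\mathbb S)\ge3\nu(\mathbb S)$. So every neutral measure vanishes.

Now assume that every neutral measure vanishes, and suppose that there are infinitely many planes. Their $d\alpha$-energies tend to zero, while their gradients and $\alpha$-energies are uniformly bounded. Apply elliptic compactness and Lemma 6 to arbitrary translates of the $\hat u^l$. This shows that $\sup_{\mathbb C}(|\eta|+|da|)$, computed for $\hat u^l$, tends to zero as $l\to\infty$.

Choose compactly supported $\chi_l:\mathbb C\to[0,1]$ with $|d\chi_l|\le1/l$ such that $\nu[\hat u^l,\chi_l]$ has mass at least $E_{d\alpha}(\hat u^l)/2$. By Proposition 14, a subsequence of $\nu[\hat u^l,\chi_l]/E_{d\alpha}(\hat u^l)$ converges to a non-zero neutral measure. This is a contradiction. ∎

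### 4.3 Proof of Theorem 4

Let $0<\beta_1<\beta_2$ with $\beta_1/\beta_2$ irrational. On $S^3\subset\mathbb C^2$ consider
$$\alpha=\frac{\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)}{\beta_1|z_1|^2+\beta_2|z_2|^2},\qquad\phi_\tau(z_1,z_2)=(e^{i\beta_1\tau}z_1,e^{i\beta_2\tau}z_2).$$
This is the non-degenerate contact form of an irrational ellipsoid. Take $J=i$ on $\xi$, which is preserved by the flow. The map $(r,z_1,z_2)\mapsto(e^{\beta_1r}z_1,e^{\beta_2r}z_2)$ identifies $\mathbb R\times S^3$ biholomorphically with $\mathbb C^2\setminus\{0\}$. Put $T_1=2\pi/\beta_1$.

Given $L,P>0$, set $\varrho=e^{-2\pi L}$ and $p_k=e^{-i\beta_kPL}$, and assume that $1,p_1,p_2$ are distinct. The function
$$\Theta(w)=\prod_{m\ge0}(1-\varrho^mw)(1-\varrho^{m+1}/w)$$
has simple zeros at the powers of $\varrho$, and $\Theta(\varrho w)=-\Theta(w)/w$. For $z=s+it\in\mathbb R\times S^1$ define
$$G_k(z)=\frac{\Theta(e^{2\pi z}/p_k)}{\Theta(e^{2\pi z})},\qquad k=1,2.$$
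These functions have no common zeros, both have simple poles exactly at $L\mathbb Z$, and $G_k(z+L)=e^{i\beta_kPL}G_k(z)$. So $(G_1,G_2)$ is a pseudoholomorphic map $(a,\tilde f)$ in which $a$ is $L$-periodic and $\tilde f(z+L)=\phi_{PL}\tilde f(z)$. Put
$$f(s,t)=\phi_{-Ps}\big(\tilde f(s,t)\big).$$
Then $u=(a,f)$ is defined on the torus $\mathbb C/(L\mathbb Z+i\mathbb Z)$ punctured at $0$. We have
$$\pi\,df=d\phi_{-Ps}\,\pi\,d\tilde f,\qquad f^*\alpha=*da-P\,ds.$$
Hence $u$ solves (1.1) with $\gamma=P\,dt$, and $\|\gamma\|_{L^2}^2=P^2L$.

Near the puncture, $a=-\beta_1^{-1}\log|z|+O(1)$, and $f$ is asymptotic to the simple orbit $\{z_2=0\}$. Since $f^*d\alpha=d{*da}$, Stokes' theorem gives $E_{d\alpha}(u)=T_1$ and $E_\alpha(u)\le T_1$.

By Kronecker's theorem there are $\tau_n\to\infty$ with $(e^{-i\beta_1\tau_n},e^{-i\beta_2\tau_n})\to(i,-1)$. We take $P_nL_n=\tau_n$ in three ways.

*Case 1: $L_n=\tau_n^2$.* The $L^2$-norm is $1$, and the conformal period of $\{s\}\times S^1$ is comparable to $\tau_n$. For $1\le s\le L_n-1$, the product formula gives
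$$G_k=p_k^{-1}+O(e^{-2\pi s}+e^{-2\pi(L_n-s)}).$$
So on $[L_n/4,3L_n/4]\times S^1$ the map $f_n$ is $o(1)$-close to a Reeb segment of length $\tau_n/2$ on a fixed invariant torus. The flow on this torus is minimal, so the images converge to the whole torus in the Hausdorff sense.

*Case 2: $P_n=1$.* The squared $L^2$-norm is $L_n\to\infty$. By the length–area inequality, an annulus of modulus at least $m$ whose core curve has class $kL_n+ik'$ satisfies $|kL_n+ik'|^2\le L_n/m$. For large $n$ this forces $k=0$, and then $|k'|\le1$ because the curve is simple. Thus A3 holds. On the limit sphere the form $\omega=-i\,dz$ has simple poles at $s=\pm\infty$.

*Case 3: $L_n=1$.* The densities of $f_n^*d\alpha=\tilde f_n^*d\alpha$ depend only on $(p_1,p_2)$. They converge pointwise on the punctured torus to the density for $(p_1,p_2)=(i,-1)$. All of them, including the limit, are non-negative with integral $T_1$. By Scheffé's lemma they converge in $L^1$, so they are uniformly integrable.

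Let $K_n$ be a fixed compact subset of a slow component, or a disc of fixed flat radius about some $z_n^l$. Then $\int_{K_n}\gamma_n\wedge*\gamma_n\le C$. So $K_n$ has Euclidean area at most $C/P_n^2\to0$, and $\int_{K_n}f_n^*d\alpha\to0$. Thus all curves and planes in the limit have zero $d\alpha$-energy, and (1.3) gives $\nu(\mathbb S)=T_1$. ∎

## A Cylinders of small area

**Lemma 12.** *For every $C_0$ there are $\epsilon,c>0$ with the following property. If $y:S^1\to M$ satisfies $|\dot y|\le C_0$ and $\lambda:=\int_0^1|\pi\dot y|\,dt\le\epsilon$, then*
$$\Big|\int y^*\alpha-T\Big|\le c\lambda^2\quad\text{for some }T\in\mathcal P_\alpha.$$

*Proof.* Put $h(t)=\int_0^t\alpha(\dot y)$, $A=h(1)$ and $p_0=y(0)$. The path $w(t)=\phi_{-h(t)}(y(t))$ has velocity $d\phi_{-h}\pi\dot y$. So it is tangent to $\xi$, has length at most $C\lambda$, and joins $p_0$ to $\phi_{-A}(p_0)$. If $\epsilon$ is small, then by compactness $(p_0,A)$ is close to $N_T\times\{T\}$ for some $T\in\mathcal P_\alpha$.

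At a point of $N_T\times\{T\}$, the linearization of the equation $\phi_{-\tau}(p)=p$ is
$$(e,\sigma)\mapsto(d\phi_{-T}-\mathrm{id})e-\sigma X.$$
Applying $\alpha$ shows that $\sigma=0$ on its kernel. By the Morse–Bott condition the kernel is therefore $TN_T\times\{0\}$. It follows that, near $N_T\times\{T\}$,
$$\operatorname{dist}(p_0,N_T)+|A-T|\le C\operatorname{dist}(p_0,\phi_{-A}(p_0)).\tag{A.1}$$
The right side is at most $C\lambda$.

Let $\beta$ be a shortest path from $N_T$ to $p_0$. Follow $\beta$, then $w$, then the Reeb segment from $\phi_{-A}(p_0)$ to $\phi_{-T}(p_0)$, and finally $\phi_{-T}\circ\beta$ backwards. This is a loop of length at most $C\lambda$. The integral of $\alpha$ over it is $A-T$, because the flow preserves $\alpha$. The loop bounds a disc of area at most $C\lambda^2$, and Stokes' theorem gives the claim. ∎

**Proposition 13.** *For every $C_0$ there are $\hbar,\delta,P_0>0$ with the following property. Let $(u,\omega)$ be a solution on $[0,\ell]\times S^1$, where $4\le\ell\le\infty$, with $|du|,|\gamma|\le C_0$ and $E_{d\alpha}(u)\le\hbar$. Let $P$ and $Q$ be the integrals of $\gamma$ and $*\gamma$ over $\{s\}\times S^1$.*

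1. *For some $T\in\mathcal P_\alpha$ and $b\in\mathbb R$, the quantities (2.2) and all their derivatives are $O(e^{-\delta d})$ on $\{d\ge1\}$.*
2. *If $T\ne0$, or $|P|\le P_0$, or $\dim M=3$, then (2.3) holds for some Reeb trajectory in $N_T$.*

*The implied constants do not depend on the solution or on $\ell$.*

*Proof.* It suffices to treat finite $\ell$, since the half cylinder follows by letting $\ell\to\infty$. Away from the boundary all derivatives of $du$ are bounded. By interpolation, a local $L^2$-bound $O(e^{-2\delta d})$ for any of the quantities below therefore gives a bound $O(e^{-\delta d})$ in every $C^k$.

*Step 1: decay of $\pi\,df$.* If $\hbar$ is small, interpolation shows that Lemma 12 applies to all loops $f(s,\cdot)$ with $d(s)\ge1/2$. Since $\mathcal P_\alpha$ is discrete, the resulting $T$ does not depend on $s$, again for small $\hbar$. The function
$$A(s)=\int_{\{s\}\times S^1}f^*\alpha-T$$
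is bounded and satisfies
$$|A|\le c\int_0^1|\pi f_t|^2dt=cA'.$$
If $A(s)>0$, then $A$ grows at least at the exponential rate $1/c$ to the right of $s$. If $A(s)<0$, then $|A|$ grows at this rate to the left. Hence $|A|\le Ce^{-d/c}$.

The $d\alpha$-energy of $[s_1,s_2]\times S^1$ is $A(s_2)-A(s_1)$. So $\pi\,df=O(e^{-\delta d})$ in every $C^k$, where we fix a positive $\delta<\min(1/(4c),1)$.

*Step 2: the remaining quantities.* Write $da+\gamma=p\,ds+q\,dt$, so that $f^*\alpha=p\,dt-q\,ds$. The first form is closed, and the differential of the second is $|\pi f_t|^2ds\wedge dt$. Hence $W=p-iq$ satisfies
$$(\partial_s+i\partial_t)W=|\pi f_t|^2=O(e^{-2\delta d}).$$
The mean of $W$ over $\{s\}\times S^1$ is $T+A(s)-iP$. For the $k$-th Fourier mode the operator is $\partial_s-2\pi k$. Integrate the positive modes from the right end and the negative modes from the left end. Since $W$ is bounded and $2\delta<2\pi$, we obtain
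$$\|W(s,\cdot)-(T-iP)\|_{L^2(S^1)}\le Ce^{-2\delta d(s)}.$$
This proves the estimate for $f^*\alpha$.

The Laurent expansion gives $\omega=(Q-iP)\,dz+O(e^{-2\pi d})$, which proves the estimate for $\gamma$. Subtracting, we get $da=(T-Q)\,ds+O(e^{-\delta d})$. Integration from the middle circle proves the estimate for $a$, and with it part 1.

*Step 3: part 2 for $T\ne0$ or small $P$.* Since $M$ is compact, it is enough to prove (2.3) on $I=\{d\ge d_0\}$ for a large fixed $d_0$. Put $y(s)=f(s,0)$. By part 1,
$$y'=-PX(y)+O(e^{-\delta d}),\qquad\operatorname{dist}\big(f(s,t),\phi_{Tt}y(s)\big)\le Ce^{-\delta d}.$$
Taking $t=1$ and using (A.1) shows that $y(s)$ lies within $Ce^{-\delta d}$ of $N_T$. Its nearest point projection $\bar y$ to $N_T$ again satisfies $\bar y'=-PX(\bar y)+O(e^{-\delta d})$.

On $TN_T$ we have $\|d\phi_\tau\|\le Ce^{\kappa|\tau|}$ for some $\kappa\ge0$. If $T\neq0$ we may take $\kappa=0$, since the flow on $N_T$ is periodic. Choose $P_0$ so that $\kappa P_0\le\delta/2$ in the case $T=0$.

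Let $x(\tau)=\phi_{\tau+P\ell/2}\,\bar y(\ell/2)$. The path $\sigma\mapsto\phi_{P(\sigma-s)}\bar y(\sigma)$, for $\sigma$ between $\ell/2$ and $s$, joins $x(-Ps)$ to $\bar y(s)$. On this interval $d(\sigma)=d(s)+|\sigma-s|$. So the length of the path is at most
$$C\int_0^\infty e^{\kappa|P|r}e^{-\delta(d(s)+r)}dr\le Ce^{-\delta d(s)}.$$
This proves (2.3).

*Step 4: part 2 for $\dim M=3$, $T=0$ and $|P|>P_0$.* We use a topological argument in the spirit of Ważewski's principle. Identify $y^*\xi$ with $I\times\mathbb C$ by a parallel unitary frame, and put
$$\Psi(\sigma,w)=\exp_{y(\sigma)}w,\qquad|w|<r.$$
For small $r$ and large $d_0$, the map $\Psi$ is a local diffeomorphism with uniform bounds, and the Reeb field is transverse to the discs $\{\sigma=\mathrm{const}\}$. Reeb trajectories correspond to solutions of an equation
$$w'=V(\sigma,w),\qquad|V(\sigma,w)|\le C(|w|+e^{-\delta d(\sigma)}).\tag{A.2}$$

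By part 1, $f$ lifts through $\Psi$, and the $\sigma$-coordinate of the lift is $C^1$-close to $s$. After shortening $I$ slightly, we may reparametrize the lift as
$$(\sigma,t)\mapsto(\sigma,Y(\sigma,t)),\qquad|Y|\le C_1e^{-\delta d(\sigma)}.$$
Put $\rho=2C_1e^{-\delta d}$. For large $d_0$ we have $\rho<r$.

For $(\sigma_0,t_0)\in I\times S^1$, let $w$ be the solution of (A.2) with $w(\sigma_0)=Y(\sigma_0,t_0)$. Let $U_+$ be the set of points $(\sigma_0,t_0)$ for which $|w|\le\rho$ on the part of $I$ to the right of $\sigma_0$. Define $U_-$ in the same way with the part to the left. Both sets are closed, and each contains a boundary circle.

We claim that they cover $I\times S^1$. Otherwise, for some $(\sigma_0,t_0)$, the solution $w$ is defined on an interval $[\sigma_1,\sigma_2]$ containing $\sigma_0$, with $|w|=\rho$ at both endpoints. The map
$$Y-w:[\sigma_1,\sigma_2]\times S^1\to\mathbb C$$
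vanishes at $(\sigma_0,t_0)$. On both boundary circles $|Y|<|w|$, so it has no zeros there and has winding number zero.

Near a zero, project $f$ along the Reeb flow to a transverse disc. By (1.1), the projection $F$ satisfies $F_s+\tilde J(s,t)F_t=0$ for a smooth family of positively oriented complex structures $\tilde J$. After subtracting its value at the zero, $F$ differs from $Y-w$ by a matrix factor close to the identity. By the similarity principle [MS, Section 2.3], either $Y-w$ vanishes identically near the zero, or the zero is isolated and has positive index.

The set of zeros of infinite order is thus open and closed, and it misses the boundary, so it is empty. All zeros then have positive index. This contradicts the vanishing of the winding numbers and proves the claim.

Since $I\times S^1$ is connected, $U_+\cap U_-\ne\emptyset$. So some solution of (A.2) satisfies $|w|\le\rho$ on all of $I$. Write $\Psi(\sigma,w(\sigma))=x(\tau(\sigma))$ with $x$ a Reeb trajectory. By (A.2), $\tau'=-P+O(e^{-\delta d})$. Integrating from the middle and shifting the parameter of $x$ gives $\tau(\sigma)=-P\sigma+O(e^{-\delta d})$. This proves (2.3). ∎

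## B Neutral measures

**Proposition 14.** *Let $(u_n,\omega_n)$ be solutions, and let $\chi_n$ be compactly supported Lipschitz functions with values in $[0,1]$ such that $\omega_n\neq0$ on $\operatorname{supp}\chi_n$. Suppose that, in the flat metric,*
$$\epsilon_n=\sup_{\operatorname{supp}\chi_n}\big(|\eta_n|+|da_n|+|d\chi_n|\big)\to0.$$
*Let $m_n>0$ be such that $m_n\int_{\operatorname{supp}\chi_n}f_n^*d\alpha$ is bounded. Then every weak limit of $m_n\nu[u_n,\chi_n]$ is neutral.*

*Proof.* Fix a Hermitian connection $\nabla$ on $\xi$, with curvature $R$. Define $B\in\operatorname{End}\xi$ by $Be=\nabla_Xe-[X,e]$. The linearized flow is given by $\nabla_\tau e=Be$. Both $\nabla$ and the flow preserve $d\alpha|_\xi$, so $JB$ is symmetric. The $\xi$-valued two-form $\Omega=d^\nabla\pi$ satisfies $\Omega(X,e)=Be$ for $e\in\xi$.

We drop the index $n$, assume $\epsilon\le1$, and put $\mathcal E=\int_{\operatorname{supp}\chi}|\eta|^2$. All integrals are taken with respect to $ds\wedge dt$. This form and the vector fields $\partial_s,\partial_t$ are globally defined on $\{\omega\neq0\}$, so we may integrate by parts.

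By (2.1), on $\operatorname{supp}\chi$ we have $|f_s|\le\epsilon$ and $|f_t-X|\le\epsilon$. Moreover,
$$J\nabla_s\eta-\nabla_t\eta=\nabla_s(\pi f_t)-\nabla_t(\pi f_s)=\Omega(f_s,f_t)=-B\eta+O(\epsilon|\eta|).$$
Set $\Lambda=\nabla_t-B$ and $Y=\chi\eta$. It follows that
$$\|J\nabla_sY-\Lambda Y\|_{L^2}^2\le C\epsilon^2\mathcal E.\tag{B.1}$$

The cross terms on the left side of (B.1) are small. Integration by parts gives
$$2\int\langle J\nabla_sY,\nabla_tY\rangle=-\int\langle JY,R(f_s,f_t)Y\rangle,$$
and, by the symmetry of $JB$,
$$2\int\langle J\nabla_sY,BY\rangle=\int\langle Y,(\nabla_{f_s}(JB))Y\rangle.$$
These identities hold for Lipschitz $Y$ by approximation. Both right sides are $O(\epsilon\mathcal E)$, because $|f_s|\le\epsilon$. Expanding the square in (B.1) therefore yields
$$\|\nabla_sY\|_{L^2}^2+\|\Lambda Y\|_{L^2}^2\le C\epsilon\,\mathcal E.\tag{B.2}$$

Let $q:\xi\to\mathbb R$ be positively homogeneous of degree two and smooth away from the zero section. Then $q$ is $C^1$. Its horizontal and vertical derivatives satisfy $|D^hq(e)|\le C|e|^2$ and $|D^vq(e)|\le C|e|$. The derivative of $q$ along the linearized flow is
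$$\dot q(e)=D^hq(e)X+D^vq(e)Be,$$
which is again homogeneous of degree two. We have
$$\partial_t\big(q(Y)\big)-\dot q(Y)=D^hq(Y)(f_t-X)+D^vq(Y)\Lambda Y.$$
The first term on the left integrates to zero. By (B.2) and the Cauchy–Schwarz inequality,
$$\Big|\int\dot q\,d\nu[u,\chi]\Big|=\Big|\int\dot q(Y)\Big|\le C_q\,\epsilon^{1/2}\mathcal E.$$

Multiplying by $m_n$ and letting $n\to\infty$, we find that any weak limit $\nu$ satisfies $\int\dot q\,d\nu=0$. Applied to $q\circ d\phi_\tau$, this shows that $\int q\circ d\phi_\tau\,d\nu$ is independent of $\tau$. By uniform approximation on $\mathbb S$, (1.2) holds for all continuous $q$ of degree two. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[ACH] C. Abbas, K. Cieliebak, H. Hofer, The Weinstein conjecture for planar contact structures in dimension three, *Comment. Math. Helv.* 80 (2005).

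[B1] J. von Bergmann, Compactness results for $\mathcal H$-holomorphic maps, arXiv:0904.1603.

[B2] J. von Bergmann, Embedded $\mathcal H$-holomorphic maps and open book decompositions, arXiv:0907.3939.

[BCGGM] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, Compactification of strata of abelian differentials, *Duke Math. J.* 167 (2018).

[BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, Compactness results in symplectic field theory, *Geom. Topol.* 7 (2003).

[CGP] D. Cristofaro-Gardiner, R. Prasad, Low-action holomorphic curves and invariant sets, arXiv:2401.14445.

[DF1] A. Doicu, U. Fuchs, A compactness result for $\mathcal H$-holomorphic curves in symplectizations, arXiv:1802.08991.

[DF2] A. Doicu, U. Fuchs, Asymptotic behaviour for $\mathcal H$-holomorphic cylinders of small area, arXiv:1802.05573.

[FH] J. Fish, H. Hofer, Feral curves and minimal sets, *Ann. of Math.* 197 (2023).

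[H1] H. Hofer, Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three, *Invent. Math.* 114 (1993).

[H2] H. Hofer, Holomorphic curves and real three-dimensional dynamics, *Geom. Funct. Anal.*, Special Volume, Part II (2000).

[HWZ] H. Hofer, K. Wysocki, E. Zehnder, Finite energy cylinders of small area, *Ergodic Theory Dynam. Systems* 22 (2002).

[L] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[OS] Y.-G. Oh, Y. Savelyev, Pseudoholomorphic curves on the LCS-fication of contact manifolds, arXiv:2107.03551.

[OW] Y.-G. Oh, R. Wang, Analysis of contact Cauchy–Riemann maps I: a priori $C^k$ estimates and asymptotic convergence, *Osaka J. Math.* 55 (2018).

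[P] R. Prasad, Invariant probability measures from pseudoholomorphic curves I, arXiv:2109.00102.
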